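\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{A Red Spectrum from Dynamical Supersymmetric Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical supersymmetric inflation, in which gauge dynamics generates an inverse power potential $\phi^{-p}$, is regarded as excluded because it predicts a blue spectrum. We show that this prediction rests on omitting the phase of the condensate. When the phase is kept and the surface on which inflation ends is crossed obliquely, the same potential can give the observed red tilt. A red tilt then has two consequences, whatever the mechanism that ends inflation. On every stable radial trajectory the running is positive, $\alpha_s>\frac12(p+2)(1-n_s)^2$, and the coefficient is optimal. On every slow-roll trajectory of supersymmetric QCD with fewer flavors than colors, less than $0.55/(1-n_s)\simeq 20$ e-folds precede the horizon exit of the pivot scale. An explicit $SU(3)$ model gives $n_s=0.972$ and $\alpha_s=+0.004$.
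\end{abstract}

\maketitle

\section{Introduction}

Inflation accounts for the flatness and homogeneity of the Universe, and for the origin of its structure, if some scalar field has a very flat potential. Supersymmetric gauge theories are a good place to look for such a field. Their flat directions survive to all orders of perturbation theory, and instantons or gaugino condensation lift them only slightly \cite{ads}. Kinney and Riotto \cite{kr1} used this fact to construct dynamical supersymmetric inflation (DSI), with the potential
\begin{equation}
V=V_0+\frac{\Lambda_3^{p+4}}{\phi^p}.
\label{pot}
\end{equation}
The constant $V_0$ dominates the energy density. As in hybrid inflation \cite{linde}, it is removed by a ``waterfall'' transition when $\phi$ reaches a value $\phi_c$.

They found two properties. The total number of e-folds has an upper limit $N_{\rm tot}$, which is a free parameter and may be arbitrarily large. The scalar spectrum is blue, with index $n_s$ and running $\alpha_s$ given by \cite{kr1,kr2}
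\begin{equation}
n_s-1=\frac{p+1}{p+2}\,\frac{2}{N_{\rm tot}-N_*},\qquad
\alpha_s=-\frac12\,\frac{p+2}{p+1}\,(n_s-1)^2,
\label{old}
\end{equation}
where the pivot scale leaves the horizon $N_*$ e-folds before the end. Later reviews and comparisons with data use the same single real field \cite{lr,ency}. In that form the model is ruled out. Planck measures $n_s=0.9649\pm0.0042$ \cite{planck}, and the combination of Planck, ACT, SPT and DESI gives $n_s=0.9728\pm0.0027$ \cite{spt}.

A supersymmetric condensate, however, is complex. The potential does not depend on its phase $\theta$, so the phase acquires fluctuations $\delta\theta\simeq H/2\pi\phi$. Since $\phi$ grows during DSI, these fluctuations have a red spectrum. They become curvature perturbations if $\phi_c$ depends on $\theta$, and such a dependence is to be expected when the condensate is coupled to the waterfall through a superpotential.

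The ingredients of this mechanism are known. The generation of perturbations at the end of inflation is due to Bernardeau, Kofman and Uzan \cite{bku} and to Lyth \cite{lyth}. Symmetric potentials with an asymmetric end surface were studied in Refs.~\cite{al,matsuda}. The closest work is that of Kadota and Stewart \cite{ks}. They showed that the phase of a modulus rolling away from a maximum can dominate the curvature perturbation, and that the growth of the modulus makes this contribution fall toward small scales. The reverse effect, a blue spectrum from a shrinking radius, appears in Ref.~\cite{kk}. To our knowledge these ideas have not been applied to DSI.

In this paper we compute the spectrum of DSI with all the moduli included and with an arbitrary end of inflation. Equation (\ref{old}) turns out to be a special case, and the observed tilt can be obtained with no change in the potential. We then derive two bounds which hold whenever the spectrum is red. The first, Eq.~(\ref{bounds}), is a sharp lower bound on the running, with a coefficient fixed by the gauge group. The second, Eq.~(\ref{duration}), replaces the free parameter $N_{\rm tot}$ by a limit set by the measured tilt. As in Ref.~\cite{kr1}, we work in global supersymmetry.

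Section \ref{sec:review} recalls how the spectrum is computed when several fields are light. Section \ref{sec:calc} derives the spectrum and the bounds. Section \ref{sec:model} gives an explicit model and compares it with observations, and Section \ref{sec:concl} contains our conclusions.

\section{Inflation in theories with several scalar fields}
\label{sec:review}

Consider real fields $\phi^a$ with kinetic term $\frac12G_{ab}\,\partial\phi^a\partial\phi^b$ and potential $V=V_0+U$. We take $U\ll V_0$ and field values well below the reduced Planck mass $M_P=2.4\times10^{18}$ GeV. The expansion rate $H^2=V_0/3M_P^2$ is then constant, and the slow-roll parameter $\epsilon$ is negligible. We use the number of elapsed e-folds, $\tau=\ln a+{\rm const}$, as the time variable and write a prime for $d/d\tau$. The slow-roll equation and the matrix of $\eta$ parameters are
\begin{equation}
\phi^{a\,\prime}=u^a\equiv-\frac{\nabla^aU}{3H^2},\qquad
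\eta_{ab}\equiv\frac{\nabla_a\nabla_bU}{3H^2}.
\label{flow}
\end{equation}

Let $N(\phi^a)$ be the number of e-folds from a flat slice with given field values to a late slice of uniform density, on which the perturbations are adiabatic. The curvature perturbation is $\delta N$. At leading order in slow roll its spectrum is \cite{ss}
\begin{equation}
P_{\cal R}=\left(\frac{H}{2\pi}\right)^2|\nabla N|^2,
\label{power}
\end{equation}
evaluated at horizon exit, $k=aH$. Since $d\ln k=d\tau$, we have $n_s-1=(\ln P_{\cal R})'$ and $\alpha_s=(\ln P_{\cal R})''$.

The function $N$ encodes the waterfall and everything that follows it. We assume that it is smooth, and otherwise use only the fact that it decreases by one in each e-fold of slow roll,
\begin{equation}
u^a\nabla_aN=-1.
\label{clock}
\end{equation}
Taking the gradient of this identity gives
\begin{equation}
u^b\nabla_b\nabla_aN=\eta_a{}^b\,\nabla_bN,\qquad
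n_s-1=2\,\frac{\eta^{ab}\,\nabla_aN\nabla_bN}{|\nabla N|^2}.
\label{transport}
\end{equation}
With one field, $\nabla N$ points along the trajectory and the tilt is set by the curvature of the potential in that direction. With several fields, the transverse part of $\nabla N$ is determined by the way inflation ends, and the tilt depends on the transverse eigenvalues of $\eta_{ab}$ as well. Equations (\ref{flow})--(\ref{transport}) are the framework for what follows. The first correction to them is computed at the end of Section \ref{sec:calc}.

\section{Inflation on a non-perturbatively lifted moduli space}
\label{sec:calc}

At weak coupling the moduli space of a supersymmetric gauge theory is a cone, with metric $d\phi^2+\phi^2d\Omega^2$. A non-perturbative superpotential $W$ which is homogeneous of degree $-\ell<0$ in the elementary fields gives
\begin{equation}
U=\frac{g(\Omega)}{\phi^p},\qquad p=2\ell+2,\qquad q\equiv p+2>4,
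\label{cone}
\end{equation}
with $g>0$. A common phase rotation of the elementary fields is an isometry, and it only multiplies $W$ by a phase. Hence $g$ always has at least one flat direction, which is a Goldstone mode.

Let $\Omega_0$ be a local minimum of $g$, with $g_0=g(\Omega_0)$. The ray $\Omega=\Omega_0$ is a stable solution of Eq.~(\ref{flow}), along which
\begin{equation}
\tau=\frac{3H^2\phi^q}{p\,q\,g_0}.
\label{tau}
\end{equation}
We have put the origin of $\tau$ at $\phi=0$, so no more than $\tau$ e-folds of slow roll can have taken place. The value of $\tau$ at $\phi_c$ is the $N_{\rm tot}$ of Ref.~\cite{kr1}, and at the pivot scale $\tau_*=N_{\rm tot}-N_*$.

Choose an orthonormal angular frame that diagonalizes the Hessian of $g$ at $\Omega_0$, and call the eigenvalues $p\,g_0\,\nu_i$, with $\nu_i\ge0$. Together with the radial direction, this gives a frame that is parallel along the ray. The angular second derivatives of $U$ on a cone include the term $\phi^{-1}\partial_\phi U$, and the mixed derivatives vanish because $\Omega_0$ is a critical point. Therefore $\eta_{ab}$ is diagonal, with
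\begin{equation}
\eta_\phi=\frac{q-1}{q\tau},\qquad \eta_i=\frac{\nu_i-1}{q\tau}.
\end{equation}
A Goldstone mode has $\nu_i=0$, so its $\eta$ is negative. By Eq.~(\ref{transport}), each angular component of $\nabla N$ is proportional to $\tau^{(\nu_i-1)/q}$. By Eq.~(\ref{clock}), the radial component is $-q\tau/\phi$. Since $\phi\propto\tau^{1/q}$, the spectrum is
\begin{equation}
P_{\cal R}=\left(\frac{H}{2\pi\phi}\right)^2\left[q^2\tau^2+\sum_iA_i\,\tau^{2\nu_i/q}\right].
\label{general}
\end{equation}
The constants $A_i\ge0$ carry all the dependence on the end of inflation.

Equation (\ref{general}) is a sum of powers $\tau^\gamma$ with nonnegative coefficients. Every exponent obeys $\gamma\ge-2/q$, with equality only for Goldstone modes. Let $\langle\cdots\rangle$ denote the average in which each power is weighted by its share of $P_{\cal R}$. Differentiating twice gives
\begin{equation}
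n_s-1=\frac{\langle\gamma\rangle}{\tau},\qquad
\alpha_s=\frac{1-n_s}{\tau}+\frac{\langle\gamma^2\rangle-\langle\gamma\rangle^2}{\tau^2}.
\label{moments}
\end{equation}
The radial term is always present, so $\langle\gamma\rangle>-2/q$, and the variance is nonnegative. If $n_s<1$, the first equation gives $1/\tau>q(1-n_s)/2$, and the second then bounds the running:
\begin{equation}
N_{\rm tot}-N_*<\frac{2}{(p+2)(1-n_s)},\qquad
\alpha_s>\frac{p+2}{2}\,(1-n_s)^2.
\label{bounds}
\end{equation}
Both inequalities tend to equalities as the coefficient $A_i$ of a Goldstone mode becomes large, so neither constant can be improved. Since $p>2$, every such theory has $\alpha_s>2(1-n_s)^2$.

To see that a red spectrum does occur, take a single complex modulus, with metric $d\phi^2+\phi^2d\theta^2$. The potential is then exactly Eq.~(\ref{pot}), and every slow-roll trajectory is a ray. If inflation ends at $\phi_c(\theta)$, then $N=N_{\rm tot}(\theta)-\tau+{\rm const}$, with $N_{\rm tot}\propto\phi_c^q$. Thus
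\begin{equation}
\frac{\partial N}{\partial\theta}=q\,s\,N_{\rm tot},\qquad s\equiv\frac{d\ln\phi_c}{d\theta}.
\end{equation}
Geometrically, $s$ is the tangent of the angle between the trajectory and the normal to the end surface. Any dependence of the later expansion on $\theta$ can be absorbed in $s$. The spectrum becomes
\begin{equation}
P_{\cal R}=\left(\frac{qH}{2\pi\phi}\right)^2\left(s^2N_{\rm tot}^2+\tau^2\right).
\label{two}
\end{equation}
In terms of the radial share $w=\tau^2/(s^2N_{\rm tot}^2+\tau^2)$,
\begin{equation}
1-n_s=\frac2\tau\left(\frac1q-w\right),\qquad
\alpha_s=\frac{1-n_s}{\tau}+\frac{4w(1-w)}{\tau^2}.
\label{twotilt}
\end{equation}
For $s=0$ we have $w=1$ and recover Eq.~(\ref{old}). The spectrum is red at the pivot scale if and only if
\begin{equation}
|s|>\sqrt{p+1}\;\frac{\tau_*}{N_{\rm tot}}.
\label{red}
\end{equation}
A radial fluctuation changes the expansion in proportion to the number of e-folds already elapsed, while a phase fluctuation changes it in proportion to the total. For $\tau_*\ll N_{\rm tot}$ the phase therefore dominates at any angle of order one.

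With several moduli, a trajectory need not have reached a ray by the time observable scales leave the horizon. We now show that the limit on the duration survives. Consider $SU(N_c)$ supersymmetric QCD with $N_f<N_c$ flavors. The moduli form the meson matrix $M=\tilde QQ$, with \cite{ads}
\begin{equation}
K=2\,{\rm Tr}\sqrt{M^\dagger M},\qquad
W=(N_c-N_f)\left(\frac{\Lambda^{3N_c-N_f}}{\det M}\right)^{1/(N_c-N_f)}.
\label{ads}
\end{equation}
The metric and the potential are invariant under left and right multiplication of $M$ by unitary matrices. We may therefore take $M={\rm diag}(x_1,\dots,x_{N_f})$ with $0<x_1\le x_2\le\cdots$. At such a point the kinetic term is $\sum_{jk}|\partial M_{jk}|^2/(x_j+x_k)$, and
\begin{equation}
U\propto\sigma\prod_jx_j^{-b},\qquad \sigma\equiv\sum_j\frac1{x_j},\qquad b\equiv\frac2{N_c-N_f}.
\end{equation}
This has the form (\ref{cone}) with $p=2(N_c+N_f)/(N_c-N_f)$.

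The real diagonal matrices form a flat slice, with canonical coordinates $r_j=2\sqrt{x_j}$. The slice is orthogonal to the symmetry orbits, so the flow stays in it. With $D\equiv U/(3H^2\sigma)$, Eq.~(\ref{flow}) reads
\begin{equation}
y_j\equiv\frac{x_j'}{x_j}=\frac D{x_j}\left(b\sigma+\frac1{x_j}\right),\qquad
(x_j-x_k)'=-D\,\frac{x_j-x_k}{x_jx_k}.
\label{xflow}
\end{equation}
The $x_j$ grow, keep their order and approach one another. In particular, the ray $M\propto{\bf 1}$ is stable and Eq.~(\ref{bounds}) applies to it. On any trajectory the largest of the rates $y_j$ is $y_1$.

We first show that $y_1$ limits the tilt. Suppose that the $x_j$ are distinct. The directions normal to the slice are spanned by Killing vectors $\xi$ of the symmetry, which on the slice take the forms $\delta M=\{A,M\}$ and $\delta M=[A,M]$. Here $A$ runs over the anti-Hermitian matrices $iE_{jj}$, $E_{jk}-E_{kj}$ and $i(E_{jk}+E_{kj})$, where $E_{jk}$ are the matrix units. The nonzero vectors in this list are mutually orthogonal. Up to constant factors, their squared norms are
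\begin{equation}
|\xi|^2=x_j,\qquad x_j+x_k,\qquad \frac{(x_j-x_k)^2}{x_j+x_k}.
\end{equation}
By Eq.~(\ref{xflow}), the logarithmic derivative of each of these is at most $y_1$. Now decompose the gradient of $N$ as
\begin{equation}
|\nabla N|^2=\sum_j\left(\frac{\partial N}{\partial r_j}\right)^2+\sum_\xi\frac{(\xi\cdot\nabla N)^2}{|\xi|^2}.
\end{equation}
Each $\xi$ commutes with the flow, so Eq.~(\ref{clock}) shows that $\xi\cdot\nabla N$ is constant along the trajectory. No term in the second sum can therefore decrease at a logarithmic rate greater than $y_1$.

The first sum does not decrease at all. Indeed, $U$ is a sum of products of negative powers of the $r_j$, so it is convex on the slice, and Eq.~(\ref{transport}) restricted to the slice gives a nonnegative derivative. It follows that
\begin{equation}
1-n_s\le y_1.
\label{tilty}
\end{equation}
Both sides are continuous functions of position, so the inequality also holds where some of the $x_j$ coincide.

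We next show that $y_1$ limits the elapsed time. Define $z_j=x_1/x_j$ and $Z=b\sum_jz_j\ge b$. Differentiating the expression for $y_1$ in Eq.~(\ref{xflow}) gives
\begin{equation}
-\frac{y_1'}{y_1}=b\sum_jy_j+y_1+\frac{y_1+b\sum_jz_jy_j}{Z+1}.
\end{equation}
In the first sum we use, for $j>1$,
\begin{equation}
\frac{y_j}{y_1}=\frac{z_j(Z+z_j)}{Z+1}\ge\frac{z_jZ}{Z+1}.
\end{equation}
In the second sum we keep only $j=1$. This gives
\begin{equation}
\left(\frac1{y_1}\right)'\ge b+\frac{(Z-b)Z}{Z+1}+1+\frac{b+1}{Z+1}=Z+\frac{2(b+1)}{Z+1}.
\end{equation}
The minimum of the right-hand side over $Z\ge b$ is
\begin{equation}
c_b=\begin{cases}b+2,& b\ge1,\\ 2\sqrt{2b+2}-1,& b<1,\end{cases}
\end{equation}
which always exceeds $2\sqrt2-1$. Since $1/y_1$ was positive when slow roll began, the number $\tau_*$ of e-folds elapsed since then satisfies $c_b\tau_*<1/y_1$. Combining this with Eq.~(\ref{tilty}), we find for $n_s<1$
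\begin{equation}
\tau_*<\frac1{c_b\,(1-n_s)}<\frac{0.55}{1-n_s}.
\label{duration}
\end{equation}
This holds for all $N_f<N_c$, all slow-roll trajectories and all mechanisms for ending inflation.

The constant is close to the best possible. Let the other eigenvalues be much larger than $x_1$. Then $y_1\propto x_1^{-(b+2)}$, and a trajectory starting at small $x_1$ has $\tau y_1\to1/(b+2)$. If $N$ depends mainly on the phase of $M_{11}$, then also $1-n_s\to y_1$. So $c_b$ cannot be replaced by anything larger than $b+2$. It is optimal for $N_c-N_f\le2$, and within nine per cent of optimal in all other cases. We make no claim about the running away from the rays.

The observed tilt requires $\tau_*$ to be of order ten, so corrections to slow roll deserve a check. We carry it out for a single complex modulus. Call the right-hand side of Eq.~(\ref{tau}) $Y$. At constant $H$, the full radial equation $\ddot\phi+3H\dot\phi+\partial_\phi U=0$ becomes
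\begin{equation}
Y''+3(Y'-1)=\frac{q-1}{q}\,\frac{Y'^2}{Y}.
\label{full}
\end{equation}
The right-hand side is nonnegative. For any initial velocity $Y'(0)\ge0$ we therefore have $Y'\ge1-e^{-3\tau}$, and so $\tau\le Y+1/3$. Inertia adds at most a third of an e-fold to the duration (\ref{tau}).

On the attractor, Eq.~(\ref{full}) gives $Y'=1+(q-1)/(3qY)+O(Y^{-2})$. The quantity $T\equiv\phi/(q\phi')=Y/Y'$, which takes the place of $\tau$, then obeys
\begin{equation}
T'=1+\frac{q-1}{3qT}+O(T^{-2}),\qquad T''=-\frac{q-1}{3qT^2}+O(T^{-3}).
\end{equation}
The perturbations $X=\delta\theta$ and $X=\delta\phi/\phi'$ are decoupled. Each satisfies
\begin{equation}
(a^3F^2X')'+(k/H)^2aF^2X=0,
\end{equation}
with $F=\phi$ and $F=\phi'$ respectively. To first order in $F'/F$, the frozen spectrum is \cite{sl}
\begin{equation}
P_X=\left(\frac{H}{2\pi F}\right)^2\left(1+2C\,\frac{F'}{F}\right),\qquad C=2-\gamma_E-\ln2\simeq0.73.
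\end{equation}
For both fields, this amounts to evaluating $F$ a time $C$ before horizon exit. Equation (\ref{two}) thus holds with $\tau$ replaced by $T$ at that time, up to relative corrections of order $T^{-2}$. Making the same replacement in $w$, we obtain
\begin{equation}
1-n_s=\frac2T\left(\frac1q-wT'\right),\qquad
\alpha_s=\frac{T'(1-n_s)}{T}+\frac{2w}{T}\left[\frac{2(1-w)T'^2}{T}+T''\right].
\label{nlo}
\end{equation}
A red spectrum has $w<1/q<1/4$, so the bracket is positive for $T\gg1$. Hence $T<2/[q(1-n_s)]$ and $\alpha_s>\frac12qT'(1-n_s)^2$. Since $T'>1$, the first correction slightly strengthens the bound on the running.

\section{An explicit model and its parameters}
\label{sec:model}

We take $N_c=3$ and $N_f=1$, so that $p=4$ and $q=6$. With $M=\frac14\phi^2e^{2i\theta}$ the metric is $d\phi^2+\phi^2d\theta^2$, and $U=32\Lambda^8/\phi^4$. To end inflation we add three canonically normalized singlets, in the manner of inverted hybrid inflation \cite{inverted}:
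\begin{equation}
W=\frac{2\Lambda^4}{\sqrt M}+S(\kappa\chi^2-\mu^2)+m\,\chi\psi,\qquad m\equiv\frac{M-M_0}{M_P}.
\label{model}
\end{equation}
All the parameters are positive. During inflation $S=\chi=\psi=0$, and the tree-level potential is exactly Eq.~(\ref{pot}) with $V_0=\mu^4$. The field $S$ enters the masses of $\chi$ and $\psi$ only quadratically, so it does not contribute to $\nabla N$.

The two components of $\chi$ have squared masses $|m|^2\pm B$, where $B=2\kappa\mu^2$. (We drop a $\chi\psi$ mixing whose relative size is below $10^{-3}$ for the parameters used here.) The waterfall therefore starts on the circle $|M-M_0|=R$, where $R=M_P\sqrt B$. The supersymmetric vacuum lies at
\begin{equation}
M=M_0,\qquad \chi^2=\frac{\mu^2}{\kappa},\qquad S=0,\qquad \psi=\frac{M_P\Lambda^4}{M_0^{3/2}\chi}.
\end{equation}
All four chiral fields are massive there, so no massless axion remains.

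Let $R<M_0$. A ray meets the circle at an angle of incidence $\beta$ and a radius $|M_c|$ given by
\begin{equation}
\sin\beta=\frac{M_0}{R}\sin2\theta,\qquad |M_c|=M_0\cos2\theta-R\cos\beta.
\end{equation}
Differentiating gives $s=\tan\beta$. The case $s=0$ of Ref.~\cite{kr1} corresponds to the single ray aimed at the center of the circle. Grazing rays have $|s|\to\infty$ and approach the limits in Eq.~(\ref{bounds}).

As an example, choose $M_0=2R\cos(\pi/8)$ and $2\theta=\pi/8$, which give $s=1$ and $|M_c|=R$. For $N_*=50$ and $N_{\rm tot}=60$ we have $\tau_*=10$ and $w=1/37$. Equation (\ref{twotilt}) then yields
\begin{equation}
n_s=0.972,\qquad \alpha_s=+0.0038.
\label{numbers}
\end{equation}
The corrected Eq.~(\ref{nlo}), at $T=10$, gives $n_s=0.972$ and $\alpha_s=+0.0040$. The tilt agrees with the value quoted in the introduction. The running agrees with $\alpha_s=0.0062\pm0.0052$, obtained from Planck and ACT with lensing and baryon acoustic oscillations \cite{act}. It lies $1.2\sigma$ above the Planck value $-0.0045\pm0.0067$ \cite{planck}. These are comparisons with published intervals, and we have not performed a likelihood analysis.

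The normalization $P_{\cal R}=2.1\times10^{-9}$ fixes $\phi_*=1.27\times10^6H$, and so $\phi_c=6^{1/6}\phi_*=1.71\times10^6H$. We choose $\sqrt B=200H$. The relations $\phi_c^2=4M_P\sqrt B$ and $N_{\rm tot}=H^2\phi_c^6/256\Lambda^8$ then give
\begin{equation}
\begin{gathered}
H\simeq7\times10^8\ {\rm GeV},\qquad V_0^{1/4}\simeq5\times10^{13}\ {\rm GeV},\qquad \kappa\simeq3\times10^{-6},\\
\Lambda\simeq9\times10^{12}\ {\rm GeV},\qquad \phi_c\simeq1.1\times10^{15}\ {\rm GeV}.
\end{gathered}
\end{equation}
The tensor-to-scalar ratio is about $10^{-11}$. When the phase dominates, the $\delta N$ formula for local non-Gaussianity \cite{lrod} reduces to
\begin{equation}
f_{NL}\simeq\frac56\,\frac{\partial_\theta^2N}{(\partial_\theta N)^2}
=\frac{5}{6N_{\rm tot}}\left(1+\frac{\partial_\theta s}{q\,s^2}\right)\simeq0.04,
\end{equation}
where we used $\partial_\theta s=4(1+\sqrt2)$. On smaller scales, Eq.~(\ref{two}) stays within twenty per cent of its pivot value until inflation ends.

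There are three consistency conditions to check. First, the waterfall coupling breaks the phase symmetry, so its loops must not disturb the trajectory. The Coleman--Weinberg potential $V_1$ of $\chi$ and $\psi$ obeys
\begin{equation}
\frac{\partial V_1}{\partial\ln|m|^2}=\frac{B^2}{32\pi^2}\,z\left[(z+1)\ln\left(1+\frac1z\right)+(z-1)\ln\left(1-\frac1z\right)\right],
\end{equation}
with $z=|m|^2/B\ge1$. The function of $z$ equals $\sum_{n\ge1}z^{2-2n}/[n(2n-1)]$, which is at most $2\ln2$. We also have $|\nabla\ln|m|^2|=\phi/|M-M_0|\le\phi/R$ and $|\nabla U|=3H^2\phi/(q\tau)$. Throughout inflation, therefore,
\begin{equation}
\frac{|\nabla V_1|}{|\nabla U|}\le\frac{\ln2}{48\pi^2}\,\frac{qN_{\rm tot}B^2}{H^2R}\simeq1.2\times10^{-3}.
\end{equation}

Second, the waterfall must be fast. At the circle,
\begin{equation}
-\left(|m|^2\right)'=\frac{4B\cos\beta}{qN_{\rm tot}}\,\frac{|M_c|}{R}\simeq3\times10^2H^2,
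\end{equation}
so the transition takes about one e-fold. The fluctuations of a heavy waterfall field of this kind are negligible on large scales \cite{fsw}.

Third, the gauge theory must be weakly coupled. At the pivot scale the squark expectation value is $\phi_*/2\simeq45\Lambda$, which corresponds to an anomalous dimension of about $0.09$. Treating it as constant, we have $K\propto|M|^{1+\delta}$ with $|\delta|\simeq0.04$. The geometry is still a cone, now with $p=2+2/(1+\delta)$, and $q$ changes by less than two per cent.

Table \ref{tab} shows the bounds (\ref{bounds}) for other gauge groups. They depend only weakly on the number of colors.

\begin{table}[h]
\caption{Limits from Eq.~(\ref{bounds}) for one flavor and $n_s=0.973$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$N_c$ & $p$ & upper limit on $N_{\rm tot}-N_*$ & lower limit on $\alpha_s$\\ \hline
2 & 6 & 9.3 & $2.9\times10^{-3}$\\
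3 & 4 & 12.3 & $2.2\times10^{-3}$\\
5 & 3 & 14.8 & $1.8\times10^{-3}$\\
$\infty$ & 2 & 18.5 & $1.5\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

The agreement with observation has a price. For $s=1$ and $N_*=50$, the range $0.968\lesssim n_s\lesssim0.978$ requires $59\lesssim N_{\rm tot}\lesssim62$. By Eq.~(\ref{duration}), no choice of couplings or trajectory allows a long preceding stage of slow roll. In our example the present Hubble scale leaves the horizon at $\tau\simeq4.6$, where the power is nine per cent above the extrapolated power law. We have assumed that the field is already homogeneous, and its fluctuations in the vacuum state, at that time.

The model (\ref{model}) is also an example and not a complete cosmology. The coupling $\kappa$ is small, although technically natural. Only about a fifth of the initial phases lead to the circle. The symmetry $(\chi,\psi)\to-(\chi,\psi)$ must be slightly broken to avoid domain walls, for instance by a term $S\chi$, which supplies the linear bias used in Ref.~\cite{bias}. We have not studied reheating. Finally, a supergravity mass term $\frac32cH^2\phi^2$ changes the slow-roll equation to $Y'=1-qcY$, so our results require $|c|\ll1/(qN_{\rm tot})$. This is the usual $\eta$ problem \cite{eta}. The single-field model is subject to the same condition, and we have not addressed it.

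\section{Conclusions}
\label{sec:concl}

The inverse power potentials of supersymmetric gauge theories curve upward in the radial direction, but they always have a Goldstone direction in which $\eta$ is negative. The blue spectrum of DSI is what one finds when the end of inflation is insensitive to that direction. If the end surface is crossed obliquely, in the sense of Eq.~(\ref{red}), the spectrum is red. The measured tilt is therefore compatible with the original potential, and we have given an $SU(3)$ model with $n_s=0.972$, $\alpha_s=+0.004$, and negligible tensor modes and non-Gaussianity.

The upper limit on the amount of inflation, which was previously a free parameter, is now tied to observation. In supersymmetric QCD with $N_f<N_c$, a tilt $n_s=0.973$ allows at most about twenty e-folds of slow roll before the pivot scale leaves the horizon. On stable radial trajectories, which include all slow-roll trajectories of the one-flavor theories, the running must satisfy
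\begin{equation}
\alpha_s>\frac{2N_c}{N_c-N_f}\,(1-n_s)^2.
\end{equation}
Its sign is opposite to that of the original prediction, and to that of plateau models, for which $\alpha_s\simeq-\frac12(1-n_s)^2$. Present data allow either sign, and considerably better measurements are expected \cite{forecast}. A demonstration that $\alpha_s<1.4\times10^{-3}$ at the present value of the tilt would exclude these trajectories for every gauge group and every way of ending inflation.

\end{document}
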